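\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathcal H}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The exact size of level sets of fractional Sobolev and Besov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the gauges $h$ for which almost every level set of every map in $B^s_{p,q}(\R^n;\R^m)$ is $\H^h$-negligible, for $0<s<1$, $1\le p<\infty$, $1\le q\le\infty$ and $m\le n$. For scalar $W^{s,p}$ functions, De Lellis, Chang and Mayboroda proved that $h(r)=r^{n-s}$ has this property. We show that for $p>1$ one can take $r^{n-s}(\log\frac1r)^{1/p}$, and no higher power of the logarithm, while for $p=1$ their gauge is optimal. We also prove a coarea inequality in $B^s_{p,\infty}$, which holds if and only if $p>m$.
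\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about how large the generic level set of a function with $s$ derivatives can be, when $0<s<1$. For a H\"older function $f\in C^s$ on a cube, Federer's coarea inequality bounds $\int\H^{n-s}(f^{-1}(y))\,dy$ by the H\"older seminorm, see \cite[Theorem 1.1]{DCM}. With fronts in intermittent turbulence in mind, De Lellis, Chang and Mayboroda \cite{DCM} asked what remains true in the fractional Sobolev spaces. Since such functions can be discontinuous, a convention on level sets is needed.

\begin{definition}\label{d:level}
Let $\Omega\subset\R^n$ be open and $f\in L^1_{\rm loc}(\Omega;\R^m)$. We write $Z(f)$ for the set of Lebesgue points of $f$, namely those $x$ such that $\fint_{B_r(x)}|f-\bar f(x)|\to0$ as $r\downarrow0$ for some $\bar f(x)\in\R^m$. We set
\[
\{f=y\}:=\bigl(\Omega\setminus Z(f)\bigr)\cup\{x\in Z(f):\bar f(x)=y\}\,.
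\]
\end{definition}

For continuous $f$ this is $f^{-1}(y)$. For $m=1$ it contains the level set used in \cite{DCM}, which is defined through the upper and lower limits of the averages. Their proof applies to the larger set as well.

\begin{theorem}[\cite{DCM}]\label{t:DCM}
If $0<s<1$, $1\le p<\infty$ and $f\in W^{s,p}(\Omega)$ is scalar, then $\H^{n-s}(\{f=y\})=0$ for a.e. $y$.
\end{theorem}

The exponent $n-s$ is shown in \cite{DCM} to be optimal. However, the measure in Theorem \ref{t:DCM} vanishes and the statement does not see $p$, so one may suspect that the level sets are smaller on a finer scale. By a \emph{gauge} we mean a continuous nondecreasing function $h$ on $[0,\infty)$ which vanishes only at $0$ and for which $h(r)/r^n$ is nonincreasing. The last requirement is only a normalization (see Appendix \ref{a:gauges}), and only small values of $r$ matter. We denote by $\H^h$ the corresponding Hausdorff measure.

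\begin{theorem}\label{t:log}
Let $0<s<1$ and $h_\beta(r)=r^{n-s}(\log\frac1r)^\beta$ for small $r$.
\begin{itemize}
\item[(a)] If $1<p<\infty$ and $f\in W^{s,p}(\Omega)$ is scalar, then $\H^{h_{1/p}}(\{f=y\})=0$ for a.e. $y$.
\item[(b)] If $1<p<\infty$ and $\beta>1/p$, there is a continuous $f\in W^{s,p}(\R^n)$ such that $\H^{h_\beta}(f^{-1}(y))>0$ for all $y\in[0,1]$.
\item[(c)] If $h$ is any gauge with $\limsup_{r\downarrow0}h(r)/r^{n-s}=\infty$, there is a continuous $f\in W^{s,1}(\R^n)$ such that $\H^h(f^{-1}(y))>0$ for all $y\in[0,1]$.
\end{itemize}
\end{theorem}

Thus the critical power of the logarithm tends to $1$ as $p\downarrow1$, but equals $0$ at $p=1$. This jump is best understood in the Besov scale and for vector-valued maps. \emph{Throughout the paper}
\[
0<s<1,\qquad 1\le p<\infty,\qquad 1\le q\le\infty,\qquad 1\le m\le n\,.
\]
Let $\omega_p(f,r):=\sup_{|z|\le r}\|f(\cdot+z)-f\|_{L^p}$. Recall that $f\in L^p(\R^n;\R^m)$ belongs to $B^s_{p,q}$ if and only if the sequence $(3^{ks}\omega_p(f,3^{-k}))_{k\ge0}$ is in $\ell^q$, and that $W^{s,p}=B^s_{p,p}$. In the largest of these spaces we have the following coarea inequality, where $\int^*$ is the upper integral and
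\[
[f]_{s,p}:=\limsup_{r\downarrow0}r^{-s}\omega_p(f,r)\,.
\]

\begin{theorem}\label{t:coarea}
Assume $p>m$. There is $C=C(n,m,s,p)$ such that, for all $f\in B^s_{p,\infty}(\R^n;\R^m)$ and all Borel sets $E\subset\R^n$ of finite measure,
\begin{equation}\label{e:coarea}
\int^*_{\R^m}\H^{n-ms}\bigl(E\cap\{f=y\}\bigr)\,dy\le C\,|E|^{1-m/p}\,[f]_{s,p}^m\,.
\end{equation}
If instead $p\le m$, there is a continuous, compactly supported $f\in B^s_{p,\infty}(\R^n;\R^m)$ such that $f^{-1}(y)$ is not $\H^{n-ms}$ $\sigma$-finite for any $y\in[0,1]^m$.
\end{theorem}

Inequality \eqref{e:coarea} contains the H\"older estimate recalled above. It also contains Theorem \ref{t:DCM} for $p>1$, because $[f]_{s,p}=0$ when $f\in B^s_{p,q}$ with $q<\infty$.

Our main result decides the question for every gauge and all values of the parameters. Given $h$, set
\begin{equation}\label{e:g}
h_k:=h(3^{-k})\,,\qquad g_k:=3^{-kn}/h_k\qquad(k\ge0)\,,
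\end{equation}
so that $3^{-n}g_k\le g_{k+1}\le g_k$. Consider the following condition.
\begin{itemize}
\item[(C)] There are nonincreasing sequences $(\delta_k)_{k\ge0}$, $(v_k)_{k\ge0}$ of positive numbers such that
\[
\delta_k\to0\,,\qquad v_k\delta_k^m\ge g_k\,,\qquad\bigl(3^{ks}v_k^{1/p}(\delta_k-\delta_{k+1})\bigr)_k\in\ell^q\,.
\]
\end{itemize}
One should picture cubes of side $3^{-k}$ and total volume $v_k$, each carrying a range of values of diameter $\delta_k$. The second requirement says that a typical value is found in at least $1/h_k$ of these cubes. The third is the Besov cost of passing from one generation to the next.

\begin{theorem}\label{t:main}
Let $h$ be any gauge.
\begin{itemize}
\item[(a)] If {\rm(C)} fails, every $f\in B^s_{p,q}(\R^n;\R^m)$ satisfies $\H^h(\{f=y\})=0$ for a.e. $y\in\R^m$.
\item[(b)] If {\rm(C)} holds, there is a continuous, compactly supported $f\in B^s_{p,q}(\R^n;\R^m)$ such that $\inf_{y\in[0,1]^m}\H^h(f^{-1}(y))>0$.
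\end{itemize}
\end{theorem}

We say that $h$ is \emph{negligible} for $B^s_{p,q}(\R^n;\R^m)$ if the conclusion of (a) holds. Unless $p>m$ and $h$ oscillates between different powers, (C) reduces to an integral test. As usual $\frac1q+\frac1{q'}=1$.

\begin{corollary}\label{c:tests}
\begin{itemize}
\item[(i)] If $p\le m$, a gauge $h$ is negligible if and only if
\[
\bigl(h(r)/r^{n-sp}\bigr)^{1/p}\in L^{q'}\bigl((0,1),\tfrac{dr}r\bigr)\,.
\]
\item[(ii)] Let $p>m$ and assume that $h(r)/r^d$ is nondecreasing near $0$ for some $d>n-sp$. Then $h$ is negligible if and only if
\[
\bigl(r^{n-ms}/h(r)\bigr)^{1/m}\notin L^{q}\bigl((0,1),\tfrac{dr}r\bigr)\,.
\]
\end{itemize}
\end{corollary}

In particular the critical dimension is $n-s\min\{p,m\}$, and $r^{n-ms}$ is negligible for $W^{s,p}(\R^n;\R^m)$ exactly when $p>m$ or $p=m=1$. The assumption on $h$ in (ii) is automatic if $sp>n$, and it cannot be omitted if $sp<n$ (Remark \ref{r:irregular}). We do not treat $m>n$, where the construction behind Theorem \ref{t:main}(b) is not available.

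\subsection{Earlier work}
The closest result is Theorem \ref{t:DCM}, whose proof adapts the work of Mal\'y, Swanson and Ziemer \cite{MSZ} on the coarea formula in $W^{1,p}$. The range ``$p>m$ or $p=m=1$'' already appears in \cite{MSZ}. From these two papers we take the reduction to the graph and the idea of truncating in the target and then applying a capacity estimate. The bound $n+1-s$ for the \emph{dimension} of the graph of a continuous Besov function is due to Roueff \cite{Rou}, see also \cite{CC}. Related estimates for preimages under Sobolev maps in the continuous range can be found in \cite{HKK,FKR}. The comparison between Besov capacities and Hausdorff measures is classical \cite{Ada,Net}, and Lemma \ref{l:Lebesgue} below belongs to that theory; see also \cite{HP} for $B^s_{p,\infty}$. Our examples are built from a variant of the coordinate functions of Peano's curve \cite{Pea}. Placing the oscillation of a continuous map on a set of small capacity is an idea going back to Cesari, cf. \cite{MM}.

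\section{Reduction to the graph and preliminaries}

As in \cite{DCM}, the upper bounds come from statements on the graph
\[
\Gamma(f):=\{(x,\bar f(x)):x\in Z(f)\}\subset\R^{n+m}\,,
\]
which is a Borel set. Given a gauge $h$, we always write $H(r):=r^mh(r)$.

\begin{theorem}\label{t:graph}
\begin{itemize}
\item[(a)] If $p>m$, $f\in B^s_{p,\infty}(\R^n;\R^m)$ and $E$ is a Borel set of finite measure, then $\H^{n-ms}(\R^n\setminus Z(f))=0$ and
\[
\H^{n+m-ms}\bigl(\Gamma(f)\cap(E\times\R^m)\bigr)\le C(n,m,s,p)\,|E|^{1-m/p}\,[f]_{s,p}^m\,.
\]
\item[(b)] If {\rm(C)} fails and $f\in B^s_{p,q}(\R^n;\R^m)$, then $\H^h(\R^n\setminus Z(f))=0$ and $\H^H(\Gamma(f))=0$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of \eqref{e:coarea} and of Theorem \ref{t:main}(a)]
Both follow from Theorem \ref{t:graph} and Eilenberg's inequality
\begin{equation}\label{e:Eilenberg}
\int^*_{\R^m}\H^h\bigl(\{x:(x,y)\in G\}\bigr)\,dy\le C(m)\,\H^H(G)\qquad\forall G\subset\R^{n+m}\,.
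\end{equation}
To check \eqref{e:Eilenberg}, cover $G$ with sets $G_i$ of diameter at most $\varepsilon$ and let $P_i$ be the closure of the projection of $G_i$ on $\R^m$. The $\H^h_\varepsilon$ premeasure of the slice at $y$ is at most $\sum_ih(\diam G_i)\mathbf 1_{P_i}(y)$, and $|P_i|\le C(\diam G_i)^m$. Integrate in $y$, let $\varepsilon\downarrow0$ and use Fatou's lemma.
\end{proof}

By \eqref{e:Eilenberg} and Theorem \ref{t:main}(b), the conclusion $\H^H(\Gamma(f))=0$ is false for some $f$ whenever (C) holds. So the result for graphs is sharp too.

\subsection{Triadic averages}
Let $\D_k$ be the family of half-open triadic cubes of side $3^{-k}$, and $Q_k(x)$ the one containing $x$. For $f\in L^p(\R^n;\R^m)$ and $k\ge0$ we define
\[
f_k(x):=\fint_{Q_k(x)}f\,,\qquad o_k(x):=9^n\fint_{3Q_k(x)}|f-f_k(x)|\,,
\]
where $3Q$ is the concentric cube of triple side. Both functions are constant on the cubes of $\D_k$, and $f_k\to\bar f$ pointwise on $Z(f)$. Moreover
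\begin{equation}\label{e:osc}
|f_{k+1}-f_k|\le o_k\,,\qquad\|o_k\|_{L^p(\R^n)}\le C\,\omega_p(f,3^{-k})\,.
\end{equation}
The first inequality is immediate. For the second, Jensen's inequality gives
\[
\|o_k\|_{L^p}^p\le C3^{kn}\int_{|z|\le2\sqrt n\,3^{-k}}\|f(\cdot+z)-f\|_{L^p}^p\,dz\,,
\]
and $\omega_p(f,\cdot)$ is subadditive. We will use constantly the quantities
\begin{equation}\label{e:wS}
w_k:=\omega_p(f,3^{-k})+3^{-k}\,,\qquad S_k:=\sum_{j\ge k}w_jg_j^{-1/p}\,.
\end{equation}
Since $s<1$, we have $(3^{ks}w_k)\in\ell^q$ if $f\in B^s_{p,q}$, and $\limsup_k3^{ks}w_k\le[f]_{s,p}$.

\subsection{Frostman measures}
We need Frostman's lemma in the following standard form, see \cite{Rog,How} and \cite[Chapter 8]{Mat}. (One selects a compact subset whose $\H^\Lambda_{r_0}$ premeasure exceeds $M$ and runs Frostman's construction on it.)

\begin{theorem}\label{t:Frostman}
Let $\Lambda$ be continuous, nondecreasing and doubling, with $\Lambda(0)=0$. If $G\subset\R^N$ is Borel and $0<M<\H^\Lambda(G)$, there are $r_0>0$ and a finite measure $\nu$, with compact support contained in $G$, such that $\nu(G)\ge cM$ and $\nu(W)\le\Lambda(\diam W)$ whenever $\diam W\le r_0$. Here $c>0$ depends only on $N$ and on the doubling constant.
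\end{theorem}

\begin{corollary}\label{c:Frostman}
Let $E$ be Borel and $0<M<\H^H(\Gamma(f)\cap(E\times\R^m))$. There are $\bar k\ge0$ and a finite measure $\mu$ on $\R^n$, with compact support contained in $E\cap Z(f)$, such that $\mu(\R^n)\ge cM$ and
\begin{equation}\label{e:spread}
\mu\bigl(\{x\in Q:|\bar f(x)-y|\le\rho\}\bigr)\le A\,h_k\,\rho^m\qquad\forall k\ge\bar k,\ Q\in\D_k,\ y\in\R^m,\ \rho\ge3^{-k}\,.
\end{equation}
The positive constants $c$ and $A$ depend only on $n$ and $m$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t:Frostman} with $\Lambda=H$, choose $\bar k$ with $3^{-\bar k}\le r_0$, and let $\mu$ be the projection of $\nu$ on $\R^n$. The set $Q\times\overline B_\rho(y)$ is covered by $C(3^k\rho)^m$ sets of diameter at most $3^{-k}$, each of $\nu$-measure at most $3^{-km}h_k$.
\end{proof}

Subdividing the cubes of the first generations, we may take $\bar k=0$ at the price of a larger $A$. For a measure $\mu$ as above, $V_k$ will denote the volume of the union of the cubes of $\D_k$ which meet $\spt\mu$. Note that $V_k$ is nonincreasing and converges to $|\spt\mu|$.

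\section{Mass estimate}

We first dispose of the points outside $Z(f)$. The lemma is of a well-known type, and we include the short proof.

\begin{lemma}\label{l:Lebesgue}
If $S_0<\infty$, then $\H^h(\R^n\setminus Z(f))=0$.
\end{lemma}

\begin{proof}
Otherwise Theorem \ref{t:Frostman} gives a nontrivial finite measure $\mu$ supported in $\R^n\setminus Z(f)$, with $\mu(Q)\le Ch_k=C|Q|/g_k$ for all $k\ge0$ and $Q\in\D_k$. By \eqref{e:osc}, $\|o_k\|_{L^p(\mu)}\le Cw_kg_k^{-1/p}$. Hence $\sum_ko_k(x)<\infty$ for $\mu$-a.e. $x$. At any such point $f_k(x)$ converges to some $y$, and $\fint_{3Q_k(x)}|f-y|\to0$. Since $B_{3^{-k}}(x)\subset3Q_k(x)$, we get $x\in Z(f)$, a contradiction.
\end{proof}

The next estimate bounds the mass of a Frostman measure on the graph.

\begin{proposition}\label{p:mass}
Let $\mu$ be a finite measure with compact support in $Z(f)$ which satisfies \eqref{e:spread}. Then, with $C=C(n,p)$,
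\begin{equation}\label{e:mass}
\mu(\R^n)\le CA\left(\frac{V_k\,\lambda^m}{g_k}+\lambda^{m-p}S_k^p\right)\qquad\forall k\ge\bar k,\ \lambda\ge3^{-k}\,.
\end{equation}
\end{proposition}

\begin{proof}
On $Z(f)$ define $\Phi_j:=\min\{1,|f_j-\bar f|/\lambda\}$. There are $3^{kn}V_k$ cubes of $\D_k$ which meet $\spt\mu$, and $f_k$ is constant on each of them. So \eqref{e:spread} gives
\[
\mu(\{\Phi_k<1\})\le3^{kn}V_k\,Ah_k\lambda^m=AV_k\lambda^m/g_k\,.
\]
Now let $j\ge k$ and $Q\in\D_j$. On $Q$ we have $|\Phi_{j+1}-\Phi_j|\le o_j/\lambda$. Moreover this difference vanishes unless $\bar f$ is within distance $\lambda$ of one of the values taken on $Q$ by $f_j$ and $f_{j+1}$, and there are at most $3^n+1$ such values. By \eqref{e:spread} and \eqref{e:osc},
\[
\int|\Phi_{j+1}-\Phi_j|^p\,d\mu\le CA\,\lambda^{m-p}h_j\sum_{Q\in\D_j}(o_j|_Q)^p\le CA\,\lambda^{m-p}\,\frac{w_j^p}{g_j}\,.
\]
Since $\Phi_j\to0$ on $Z(f)$, Minkowski's inequality yields
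\[
\mu(\{\Phi_k=1\})\le\Bigl(\sum_{j\ge k}\|\Phi_{j+1}-\Phi_j\|_{L^p(\mu)}\Bigr)^p\le CA\,\lambda^{m-p}S_k^p\,.\qedhere
\]
\end{proof}

\begin{corollary}\label{c:subcritical}
If $p\le m$ and $S_0<\infty$, then $\H^H(\Gamma(f))=0$.
\end{corollary}

\begin{proof}
Otherwise Corollary \ref{c:Frostman} gives a nontrivial $\mu$. Take $\lambda=3^{-k}$ in \eqref{e:mass}. Then $\lambda^{m-p}\le1$ and $\lambda^m/g_k\le w_k^p/g_k\le S_k^p$. Hence $\mu(\R^n)\le CA(V_0+1)S_k^p\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:graph}(a)]
Here $h(r)=r^{n-ms}$ and $g_k=3^{-kms}$. Fix $L>[f]_{s,p}$. For large $j$ we have $w_j\le L3^{-js}$ and so, since $p>m$,
\[
S_k\le CL\,3^{-ks(1-m/p)}\qquad\mbox{for all large $k$.}
\]
The first claim then follows from Lemma \ref{l:Lebesgue}. Let $M$ and $\mu$ be as in Corollary \ref{c:Frostman} and fix $\eta>0$. For large $k$ the choice $\lambda=\eta3^{-ks}$ is allowed in \eqref{e:mass}. Letting $k\to\infty$ and using $|\spt\mu|\le|E|$, we obtain
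\[
M\le C\bigl(|E|\,\eta^m+\eta^{m-p}L^p\bigr)\,.
\]
Let $L\downarrow[f]_{s,p}$ and take the infimum over $\eta$, to get $M\le C|E|^{1-m/p}[f]_{s,p}^m$.
\end{proof}

\section{Proof of Theorem \ref{t:graph}(b)}

We begin with two lemmas on sequences. In both of them $(b_k)$ is a sequence of nonnegative numbers with $(3^{ks}b_k)\in\ell^q$.

\begin{lemma}\label{l:reformulation}
Assume that $(\delta_k)$ and $(v_k)$ are positive and nonincreasing, $\delta_k\to0$, $v_k\delta_k^m\ge g_k$, and
\begin{equation}\label{e:tail}
\delta_k\le\sum_{j\ge k}b_jv_j^{-1/p}\qquad\forall k\ge0\,,
\end{equation}
where the series may diverge. Then {\rm(C)} holds.
\end{lemma}

\begin{proof}
Set $\tilde\delta_0:=\delta_0$ and $\tilde\delta_{k+1}:=\max\{\delta_{k+1},\tilde\delta_k-b_kv_k^{-1/p}\}$. Then $\tilde\delta_k\ge\delta_k$ and $0\le\tilde\delta_k-\tilde\delta_{k+1}\le b_kv_k^{-1/p}$. It remains to see that $\tilde\delta_k\to0$. This is clear if $\tilde\delta_k=\delta_k$ infinitely often. Otherwise let $i$ be the last index for which equality holds. Then $0<\tilde\delta_k=\delta_i-\sum_{i\le j<k}b_jv_j^{-1/p}$ for all $k>i$, and we conclude by \eqref{e:tail}.
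\end{proof}

\begin{lemma}\label{l:divergent}
If $\sum_kb_kg_k^{-1/p}=\infty$, then {\rm(C)} holds.
\end{lemma}

\begin{proof}
Since $\sum_kb_k<\infty$, necessarily $g_k\downarrow0$. Choose $0=k_0<k_1<\cdots$ such that
\[
g_{k_{i+1}}\le\tfrac12g_{k_i}\,,\qquad\sum_{k_i\le k<k_{i+1}}b_kg_k^{-1/p}\ge i+3\,,
\]
and set $v_k:=\sum_{i\ge0}\min\{g_k,g_{k_i}\}$. The sequence $v_k$ is nonincreasing and $v_k/g_k$ is nondecreasing. For $k_i\le k<k_{i+1}$ we have $(i+1)g_k\le v_k\le(i+3)g_k$. Therefore $\sum_kb_kv_k^{-1/p}=\infty$, and Lemma \ref{l:reformulation} applies with $\delta_k:=(g_k/v_k)^{1/m}$.
\end{proof}

For $p>m$ and a general gauge, we read the sequences in (C) off the Frostman measure. This is the main step of the proof.

\begin{proposition}\label{p:extraction}
If $p>m$, $f\in B^s_{p,q}(\R^n;\R^m)$ and $\H^H(\Gamma(f))>0$, then {\rm(C)} holds.
\end{proposition}

\begin{proof}
Let $\mu$ be given by Corollary \ref{c:Frostman}. By Egorov's theorem, after restricting $\mu$ to a compact set and normalizing, we may assume that $\mu$ is a probability measure, that $f_k\to\bar f$ uniformly on $\spt\mu$, and that \eqref{e:spread} holds with $\bar k=0$ and some $A$. In this proof constants may depend on $f$ and $\mu$, but not on the indices $j,k$. We write $\|\cdot\|_\tau$ for the quasinorm of $L^\tau(\mu)$, $0<\tau<\infty$, and we fix the exponents
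\begin{equation}\label{e:exponents}
\alpha:=p-m\,,\qquad\theta:=\frac\alpha m\,,\qquad\mbox{so that}\quad\frac1\alpha=\frac1{p\theta}+\frac1p\,.
\end{equation}
Define
\[
D_k:=3^{-k}+\sup_{j\ge k}|f_j-\bar f|\,,\qquad\delta_k:=\|D_k\|_\alpha\,,\qquad v_k:=\sup_{j\ge k}\frac{g_j}{\delta_j^m}\,.
\]
The numbers $\delta_k$ are finite, positive and decrease to $0$. The sequence $v_k$ is nonincreasing and $v_k\delta_k^m\ge g_k$. By Lemma \ref{l:reformulation}, it suffices to show that $v_0<\infty$ and that
\begin{equation}\label{e:goal}
\delta_k\le C\sum_{j\ge k}w_jv_j^{-1/p}\,.
\end{equation}

\medskip
\emph{Step 1. Two maximal inequalities.} Consider the densities $u_j(x):=\mu(Q_j(x))/|Q_j(x)|$, which are positive $\mu$-a.e., and set
\[
X_k:=\sup_{j\ge k}g_ju_j\,,\qquad U_k:=\max_{0\le j\le k}u_j\,.
\]
We claim that, for all $t>0$,
\begin{equation}\label{e:weak}
\mu(\{X_k>t\})\le2\mu(\{2AD_k^m\ge t\})\,,\qquad\mu(\{U_k>t\})\le2\mu(\{2u_k>t\})\,.
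\end{equation}
The set $\{X_k>t\}$ is the disjoint union of the maximal cubes among those $Q\in\D_j$, $j\ge k$, with $\mu(Q)>th_j$. Fix one of them and let $\rho:=(t/2A)^{1/m}$. If $x\in Q$ and $D_k(x)<\rho$, then $\rho>3^{-j}$ and $\bar f(x)$ is within distance $\rho$ of the constant $f_j|_Q$. So \eqref{e:spread} gives
\[
\mu(Q\cap\{D_k<\rho\})\le Ah_j\rho^m=\tfrac12th_j<\tfrac12\mu(Q)\,.
\]
Summing over $Q$ we get the first inequality. Similarly, $\{U_k>t\}$ is a disjoint union of cubes $Q$ of generation at most $k$ with $\mu(Q)>t|Q|$. For each of them $\mu(Q\cap\{2u_k\le t\})\le\frac12t|Q|<\frac12\mu(Q)$, which proves the second one.

Integrating \eqref{e:weak} against $t^{\theta-1}dt$ we find $\|X_k\|_\theta\le C\delta_k^m$ and $\|U_k\|_\theta\le C\|u_k\|_\theta$. For $j\ge k$ it follows that
\[
\|U_k\|_\theta\le\|U_j\|_\theta\le Cg_j^{-1}\|X_j\|_\theta\le C\delta_j^m/g_j\,.
\]
Since $\|U_k\|_\theta>0$, the numbers $v_k$ are finite, and
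\begin{equation}\label{e:strong}
\|X_k\|_\theta\le C\delta_k^m\,,\qquad v_k\|U_k\|_\theta\le C\,.
\end{equation}

\medskip
\emph{Step 2. A common bound for the densities in a block of scales.} Let $\kappa\ge1$ be such that $\|F+G\|_\alpha\le\kappa(\|F\|_\alpha+\|G\|_\alpha)$ for all $F,G$. Fix $k$, and let $l>k$ be the first index with $\delta_l\le\delta_k/(2\kappa)$. For $k\le j\le i<l$ we have $g_i/\delta_i^m\le(2\kappa)^mg_j/\delta_k^m$. Hence
\[
v_j\le(2\kappa)^m\,g_j\,\delta_k^{-m}+v_l\qquad\mbox{for $k\le j<l$,}
\]
and therefore
\begin{equation}\label{e:Y}
u_jv_j\le Y:=(2\kappa)^m\delta_k^{-m}X_k+v_lU_l\qquad\mbox{for $k\le j<l$.}
\end{equation}
By \eqref{e:strong}, $\|Y\|_\theta\le C$.

\medskip
\emph{Step 3. Proof of \eqref{e:goal}.} Set $e_j:=o_j+3^{-j}$. By \eqref{e:osc}, $D_k\le D_l+\sum_{k\le j<l}e_j$. Since $\kappa\delta_l\le\delta_k/2$, we deduce from \eqref{e:Y} that
\[
\delta_k\le2\kappa\Bigl\|\sum_{k\le j<l}e_j\Bigr\|_\alpha\le2\kappa\Bigl\|Y^{1/p}\sum_{k\le j<l}v_j^{-1/p}\,e_ju_j^{-1/p}\Bigr\|_\alpha\,.
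\]
H\"older's inequality with the exponents \eqref{e:exponents}, followed by Minkowski's inequality in $L^p(\mu)$, gives
\[
\delta_k\le2\kappa\,\|Y\|_\theta^{1/p}\sum_{k\le j<l}v_j^{-1/p}\,\|e_ju_j^{-1/p}\|_p\,.
\]
Finally, by the definition of $u_j$ and \eqref{e:osc},
\[
\|e_ju_j^{-1/p}\|_p=\Bigl(\sum_{Q\in\D_j,\ \mu(Q)>0}|Q|\,(e_j|_Q)^p\Bigr)^{1/p}\le\|o_j\|_{L^p(\R^n)}+3^{-j}V_0^{1/p}\le Cw_j\,.
\]
This proves \eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:graph}(b)]
Since (C) fails, Lemma \ref{l:divergent} with $b_k=w_k$ shows that $S_0<\infty$. The first claim is then Lemma \ref{l:Lebesgue}. The second follows from Corollary \ref{c:subcritical} if $p\le m$, and from Proposition \ref{p:extraction} if $p>m$.
\end{proof}

\section{Peano functions on Cantor sets}

In this section we prove Theorem \ref{t:main}(b). We fix $(\delta_k)$ and $(v_k)$ as in (C), and allow all constants to depend on them and on $h$. Triadic intervals and cubes are now closed, and ``generation $k$'' means side $3^{-k}$.

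\subsection{A preliminary regularization}
We may assume that
\begin{equation}\label{e:slow}
\delta_0=1\,,\qquad\delta_{k+1}\ge\delta_k/3\,.
\end{equation}
Indeed, set $\delta_j:=\delta_0$ for $j<0$ and $\delta_k':=\sum_{i\ge0}3^{-i}\delta_{k-i}$. This sequence is nonincreasing, tends to $0$, and satisfies $\delta_k'\ge\delta_k$ and $\delta'_{k+1}\ge\delta_k'/3$. As $v_k$ is nonincreasing,
\[
3^{ks}v_k^{1/p}(\delta_k'-\delta_{k+1}')\le\sum_{j=0}^k3^{-(k-j)(1-s)}\,3^{js}v_j^{1/p}(\delta_j-\delta_{j+1})\,,
\]
which is in $\ell^q$ by Young's inequality. It now suffices to replace $(\delta_k,v_k)$ by $(\delta_k'/\delta_0',(\delta_0')^mv_k)$.

\subsection{The Cantor set}
Define the integers
\[
t_k:=\lfloor\log_3(1/\delta_k)\rfloor\,,\qquad\gamma_k:=\lfloor\log_3(g_0/g_k)\rfloor\,,\qquad z_k:=\min_{j\ge k}\,(\gamma_j-mt_j)\,.
\]
By \eqref{e:slow}, $t_0=0$, $t_k-t_{k-1}\in\{0,1\}$ and $t_k\to\infty$. We let $T_i$ be the first $k$ with $t_k=i$. Also, $0\le\gamma_k-\gamma_{k-1}\le n$. For $j\ge k$ we have $3^{mt_j-\gamma_j}\le Cg_j\delta_j^{-m}\le Cv_k$. So the minimum defining $z_k$ exists, and
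\begin{equation}\label{e:z}
3^{-z_k}\le Cv_k\,.
\end{equation}
We claim that
\begin{equation}\label{e:room}
0\le z_k-z_{k-1}\le n-m(t_k-t_{k-1})\qquad\forall k\ge1\,.
\end{equation}
The sequence $z_k$ is nondecreasing, and if $z_k=z_{k-1}$ the claim follows from $m\le n$. Otherwise $z_{k-1}=\gamma_{k-1}-mt_{k-1}$, and it follows from $z_k\le\gamma_k-mt_k$.

The ternary expansion of a point of $[0,1]^n$ has $n$ digits at each place $k\ge1$, one for each coordinate. We divide them into three classes.
\begin{itemize}
\item If $k=T_i$ for some $i\ge1$, the digits of the first $m$ coordinates are \emph{value digits}.
\item Among the remaining digits at place $k$ we select $z_k-z_{k-1}$, which we call \emph{frozen}. This is possible by \eqref{e:room}.
\item All other digits are \emph{free}.
\end{itemize}
The number of free digits in the first $k$ places is $N_k=nk-mt_k-(z_k-z_0)\ge nk-\gamma_k+z_0$. Hence
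\begin{equation}\label{e:free}
3^{-N_k}\le C3^{-nk}/g_k=Ch_k\,.
\end{equation}
Let $K\subset[0,1]^n$ be the compact set of points having an expansion in which all frozen digits vanish. It is covered by $3^{nk-z_k+z_0}$ cubes of generation $k$. By \eqref{e:z},
\begin{equation}\label{e:volume}
\bigl|\{x:\dist(x,K)\le3^{-k}\}\bigr|\le Cv_k\,.
\end{equation}

\subsection{The Peano function}
We construct continuous functions $F_i:[0,1]\to[0,1]$ such that $F_i$ maps each triadic interval of generation $T_i$ affinely onto a triadic interval of generation $i$. Let $F_0(x):=x$. Given $F_{i-1}$ and an interval $I$ of generation $T_{i-1}$, split $I$ into its subintervals of generation $T_i-1$. Their number is odd. So there is a continuous zigzag function on $I$ which agrees with $F_{i-1}$ at the endpoints of $I$ and maps each of these subintervals affinely onto $F_{i-1}(I)$. This defines $F_i$ on $I$. The three thirds of each subinterval are mapped onto the three thirds of $F_{i-1}(I)$, so $F_i$ has the required property.

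We extend $F_i$ to $\R$ by constants. Then
\begin{equation}\label{e:F}
\|F_i-F_{i-1}\|_\infty\le3^{1-i}\,,\qquad\Lip(F_{i-1})\le\Lip(F_i)=3^{T_i-i}\,.
\end{equation}
The uniform limit $F$ satisfies $F(I)\subset F_i(I)$ for every $I$ of generation $T_i$. We set
\[
\varphi_i(x):=(F_i(x_1),\dots,F_i(x_m))\,,\qquad\varphi(x):=(F(x_1),\dots,F(x_m))\,.
\]

\begin{lemma}\label{l:fibers}
There is $c>0$ such that $\H^h(K\cap\varphi^{-1}(y))\ge c$ for every $y\in[0,1]^m$.
\end{lemma}

\begin{proof}
For each $l\le m$ fix nested triadic intervals $J^l_0\supset J^l_1\supset\cdots$ containing $y_l$, with $J_i^l$ of generation $i$. Choose the free digits independently and uniformly in $\{0,1,2\}$, and set the frozen digits equal to $0$. The value digits of the $l$-th coordinate are then determined recursively. Suppose that its first $T_{i-1}$ digits define an interval $I$ with $F_{i-1}(I)=J^l_{i-1}$. Its first $T_i-1$ digits define a subinterval of $I$, exactly one third of which is mapped by $F_i$ onto $J_i^l$. We let the digit at place $T_i$ select that third.

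The resulting random point lies in $K\cap\varphi^{-1}(y)$. Let $\mu_y$ be its law. A set $W$ with $\diam W\le3^{-k}$ meets at most $3^n$ cubes of generation $k$. Each such cube is the one defined by the first $k$ places with probability at most $3^{-N_k}$. Thus $\mu_y(W)\le Ch_k$ by \eqref{e:free}. Since $h$ is doubling, $\mu_y(W)\le Ch(\diam W)$ whenever $\diam W\le1$, with $C$ independent of $y$. The lemma follows from the mass distribution principle.
\end{proof}

\subsection{The extension}
In general $\varphi$ is far from being in $B^s_{p,q}$. We keep its values on $K$, but spread each increment $\varphi_i-\varphi_{i-1}$ over several scales around $K$. Let
\[
\chi_k(x):=\max\{0,1-3^k\dist(x,K)\}\,,\qquad c_{i,k}:=\frac{\delta_k-\delta_{k+1}}{\delta_{T_i}-\delta_{T_{i+2}}}\quad\mbox{for $i\ge1$, $T_i\le k<T_{i+2}$.}
\]
Since $3^{-i-1}<\delta_{T_i}\le3^{-i}$, the denominator is at least $3^{-i-2}$. Moreover $\sum_kc_{i,k}=1$ for each $i$. Define
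\[
G_k:=\chi_k\sum_{i\ge1:\ T_i\le k<T_{i+2}}c_{i,k}\,(\varphi_i-\varphi_{i-1})\,,\qquad f:=\chi_0\varphi_0+\sum_{k\ge1}G_k\,.
\]
The sum defining $G_k$ has at most two terms, so \eqref{e:F} gives
\[
\|G_k\|_\infty\le C(\delta_k-\delta_{k+1})\,,\qquad\Lip(G_k)\le C3^k(\delta_k-\delta_{k+1})\,.
\]
In particular the series converges uniformly, and $f$ is continuous with compact support. On $K$ we have $\chi_k=1$ for all $k$, hence $f=\varphi$. By Lemma \ref{l:fibers}, $\H^h(f^{-1}(y))\ge c$ for all $y\in[0,1]^m$.

It remains to check the regularity. Set $b_k:=v_k^{1/p}(\delta_k-\delta_{k+1})$. By \eqref{e:volume}, $\|G_k\|_{L^p}\le Cb_k$ and $\|\nabla G_k\|_{L^p}\le C3^kb_k$. Therefore $\omega_p(G_k,3^{-j})\le C\min\{1,3^{k-j}\}b_k$, and
\[
3^{js}\omega_p(f,3^{-j})\le C3^{-j(1-s)}+C\sum_k\min\bigl\{3^{-(k-j)s},3^{-(j-k)(1-s)}\bigr\}\,3^{ks}b_k\,.
\]
By (C) and Young's inequality the right hand side is in $\ell^q$. Thus $f\in B^s_{p,q}$, and the proof of Theorem \ref{t:main} is complete. \qed

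\section{The integral tests and proof of Theorem \ref{t:log}}

\begin{proof}[Proof of Corollary \ref{c:tests}]
Since $h$ is doubling, the two tests can be rewritten as
\[
\mbox{(i)}\quad\bigl(3^{-ks}g_k^{-1/p}\bigr)\in\ell^{q'}\,,\qquad\qquad\mbox{(ii)}\quad\bigl(3^{ks}g_k^{1/m}\bigr)\notin\ell^q\,.
\]

(i) If the test is satisfied, H\"older's inequality gives $S_0<\infty$ for every $f\in B^s_{p,q}$. Then $h$ is negligible by Lemma \ref{l:Lebesgue}, Corollary \ref{c:subcritical} and \eqref{e:Eilenberg}. If it is not, there is $(b_k)$ nonnegative with $(3^{ks}b_k)\in\ell^q$ and $\sum_kb_kg_k^{-1/p}=\infty$. By Lemma \ref{l:divergent} and Theorem \ref{t:main}(b), $h$ is not negligible.

(ii) If $(3^{ks}g_k^{1/m})\in\ell^q$, then (C) holds with $v_k=1$ and $\delta_k=g_k^{1/m}$, so $h$ is not negligible. Assume now that $(3^{ks}g_k^{1/m})\notin\ell^q$ and let $f\in B^s_{p,q}$. The assumption on $h$ gives $g_k/g_j\le C3^{(j-k)(n-d)}$ for $j\ge k$. With $\varepsilon:=s-(n-d)/p>0$ we get
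\[
3^{ks}g_k^{1/p}S_k\le C\sum_{j\ge k}3^{-\varepsilon(j-k)}\,3^{js}w_j\,,
\]
and hence
\begin{equation}\label{e:Hardy}
\bigl(3^{ks}g_k^{1/p}S_k\bigr)\in\ell^q\,.
\end{equation}
In particular $S_0<\infty$ and Lemma \ref{l:Lebesgue} applies. By \eqref{e:Eilenberg} it suffices to show that $\H^H(\Gamma(f))=0$. If this is false, let $\mu$ be as in Corollary \ref{c:Frostman} and use \eqref{e:mass} with $\lambda=g_k^{1/p}S_k\ge w_k\ge3^{-k}$. We obtain
\[
0<\mu(\R^n)\le CA(V_0+1)\,g_k^{m/p-1}S_k^m\qquad\forall k\ge\bar k\,.
\]
This means that $g_k^{1/m}\le Cg_k^{1/p}S_k$. By \eqref{e:Hardy}, $(3^{ks}g_k^{1/m})\in\ell^q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:log}]
Take $m=1$ and $q=p$. If $p>1$, the gauge $h_\beta$ satisfies the assumption of Corollary \ref{c:tests}(ii) for any $d\in(n-sp,n-s)$. So it is negligible if and only if $\int_0(\log\frac1r)^{-\beta p}\frac{dr}r=\infty$, that is, if and only if $\beta\le1/p$. By Theorem \ref{t:main} this proves (b), as well as (a) for $\Omega=\R^n$. For general $\Omega$, apply (a) to $\zeta f\in W^{s,p}(\R^n)$ for a sequence of cutoffs $\zeta\in C_c^\infty(\Omega)$ such that the interiors of the sets $\{\zeta=1\}$ exhaust $\Omega$. Finally, (c) follows from Corollary \ref{c:tests}(i) with $q'=\infty$ and Theorem \ref{t:main}.
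\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:coarea}]
Let $p\le m$, $q=\infty$ and $h(r)=r^{n-ms}/\log\frac1r$ for small $r$. The function $(h(r)/r^{n-sp})^{1/p}\ge(\log\frac1r)^{-1/p}$ is not integrable at $0$ with respect to $\frac{dr}r$. By Corollary \ref{c:tests}(i) and Theorem \ref{t:main}, there is a continuous, compactly supported $f\in B^s_{p,\infty}$ with $\H^h(f^{-1}(y))>0$ for all $y\in[0,1]^m$. As $h(r)=o(r^{n-ms})$, none of these sets is $\H^{n-ms}$ $\sigma$-finite.
\end{proof}

\begin{remark}\label{r:irregular}
Let $p>m$ and $sp<n$, and fix $0<\varepsilon<\min\{ms,n-sp\}$. By alternating intervals on which $h$ is constant with intervals on which it is a multiple of $r^n$, we find a gauge such that $h(r)\le r^{n-ms+\varepsilon}$ along one sequence of radii tending to $0$, and $h(r)\ge r^{n-sp-\varepsilon}$ along another. The first property implies that $h$ passes the test in Corollary \ref{c:tests}(ii). The second implies that $(3^{-ks}g_k^{-1/p})$ is unbounded. Hence (C) holds by Lemma \ref{l:divergent}, and $h$ is not negligible. So for general gauges (C) cannot be replaced by that test.
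\end{remark}

\appendix

\section{Normalization of gauges}\label{a:gauges}

Let $h$ be nondecreasing and positive on $(0,\infty)$, with $h(0)=h(0^+)=0$, and set
\[
h_*(r):=\inf_{0<\tau\le1}\tau^{-n}h(\tau r)=r^n\inf_{0<\rho\le r}\frac{h(\rho)}{\rho^n}\,.
\]
The first formula shows that $h_*$ is nondecreasing and $h_*\le h$. The second shows that $h_*(r)/r^n$ is nonincreasing. Therefore $h_*$ is continuous, and it is either identically zero or a gauge in our sense. A subset of $\R^n$ of diameter $r$ can be covered by $C(n)\tau^{-n}$ sets of diameter at most $\tau r$, whence $\H^{h_*}\le\H^h\le C(n)\H^{h_*}$ on $\R^n$. Thus either $\H^h$ vanishes identically on $\R^n$, or Theorem \ref{t:main} applied to $h_*$ decides the question for $h$.

\end{document}
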